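\documentclass[pra,preprint]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{The least inefficiency compatible with squeezing in the quantum Otto cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum Otto engine running at finite speed loses efficiency because compression and expansion squeeze the state of its working oscillator. The known sharp limits on this loss assume that each reservoir thermalizes the oscillator completely. Here we remove that assumption and find the exact minimum of the loss, for any squeezing produced by the two strokes and any degree of memory retained over a cycle. The squeezing left over from one stroke can cancel up to half of the loss, but never more. For equal strokes we obtain the best possible efficiency and cooling efficiency in closed form. In particular, with sudden frequency switches the efficiency can approach $3/4$ instead of $1/2$, and refrigeration is possible down to $T_h/4$ instead of $T_h/2$. Neither limit can be improved.
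\end{abstract}

\maketitle

\section{Quasistatic Otto cycle with incomplete thermalization}

A tunable harmonic oscillator, coupled in turn to two reservoirs at temperatures $T_h$ and $T_c$, is the standard model of a reciprocating quantum heat engine \cite{Rezek2006,Abah2012,Kosloff2017}. If its frequency is changed quasistatically between $\omega_c$ and $\omega_h>\omega_c$, the ratio of the work $R$ to the heat $Q_h$ taken from the hot reservoir has the Otto value,
\begin{equation}
\eta=\frac{R}{Q_h}=\eta_O\equiv 1-z,\qquad z=\frac{\omega_c}{\omega_h}.
\label{eq:otto}
\end{equation}
Zagoskin, Savel'ev, Nori and Kusmartsev \cite{Zagoskin2012} traced the additional loss at finite speed to the squeezing of the oscillator. They showed that a squeezing parameter $s\approx1$ has an effect of order $(s-1)^2$, and followed the whole cycle numerically.

When the oscillator fully equilibrates with each reservoir, the loss is known exactly. Let the compression and the expansion have squeezing parameters $s_1=e^{2r_1}$ and $s_2=e^{2r_2}$, so that $\cosh 2r_{1,2}$ are their adiabaticity parameters \cite{Husimi1953}. With $\hbar=k_B=1$, one has \cite{Abah2012}
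\begin{equation}
\eta_{\rm th}=1-z\,\frac{\nu_h\cosh 2r_2-\nu_c}{\nu_h-\nu_c\cosh 2r_1},\qquad
\nu_i=\frac12\coth\frac{\omega_i}{2T_i}\quad(i=c,h).
\label{eq:eta-th}
\end{equation}
This formula gives the bound $\eta_{\rm th}\le 1-z\cosh 2r_2$ \cite{Jaramillo2016}. For sudden strokes, complete equilibration limits the efficiency to $1/2$ and forbids refrigeration below $T_h/2$; the sharp temperature-dependent bounds were found by Singh and M\"ustecapl\i o\u{g}lu \cite{Singh2020}. The limit $1/2$ persists if only the expansion is sudden \cite{Singh2024}.

Complete equilibration, however, takes infinite time. After a finite contact some squeezing survives, and the next stroke can either enhance or undo it, as happens for repeated frequency jumps of an isolated oscillator \cite{Janszky1992}. The resulting limit cycles and their stability have been studied \cite{Rezek2006,Insinga2016,Insinga2018}, and so has the optimization near frictionless cycles \cite{Insinga2020}. For two-level engines it is known that the interference of residual coherence can improve performance \cite{Camati2019,Chand2021}. To our knowledge, the largest possible gain for the oscillator has not been determined. In this paper we find it exactly. The general result is Eq.~(\ref{eq:main}). Its form for equal strokes is Eq.~(\ref{eq:eta-best}), and for sudden strokes Eqs.~(\ref{eq:eta-sudden}) and (\ref{eq:zeta-sudden}).

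The cycle consists of the compression AB, the hot isochore BC, the expansion CD and the cold isochore DA. Let $x=\sqrt{\omega}\,\hat q$ and $y=\hat p/\sqrt{\omega}$ be the quadratures, and $V$ the $2\times2$ matrix of second moments of the Wigner function $W(x,y)$. The energy is $\frac12\omega\,{\rm tr}\,V$, and a thermal state has $V=\nu_i\mathbf 1$. On the isochores we use the usual Lindblad damping of an oscillator \cite{Rezek2006}. For any state, Gaussian or not, a contact of duration $t_i$ with decay rate $\gamma_i$ gives
\begin{equation}
V\to\mu_i\,O(\theta_i)\,V\,O(\theta_i)^T+(1-\mu_i)\,\nu_i\mathbf 1,\qquad \mu_i=e^{-\gamma_it_i}\in(0,1).
\label{eq:isochore}
\end{equation}
Here $O(\theta_i)$ is the rotation of the phase plane accumulated on the isochore. We call $\mu=\mu_h\mu_c$ the memory of the cycle.

Let $J_h$ and $J_c$ be the numbers of quanta absorbed per cycle from the two reservoirs:
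\begin{equation}
J_h=(1-\mu_h)\left(\nu_h-\tfrac12{\rm tr}\,V_B\right),\qquad
J_c=(1-\mu_c)\left(\nu_c-\tfrac12{\rm tr}\,V_D\right).
\label{eq:J-def}
\end{equation}
In periodic operation $R=\omega_hJ_h+\omega_cJ_c$. The efficiency (for $J_h>0$) and the cooling efficiency (for $J_c>0$) are then
\begin{equation}
\eta=1+z\,\frac{J_c}{J_h},\qquad \zeta=\frac{\omega_cJ_c}{-R}=\frac{z}{-J_h/J_c-z}.
\label{eq:eta-zeta}
\end{equation}
Quasistatic strokes conserve ${\rm tr}\,V$. They lead to the known result \cite{Rezek2006}
\begin{equation}
J_h=-J_c=G\,(\nu_h-\nu_c),\qquad G=\frac{(1-\mu_h)(1-\mu_c)}{1-\mu},
\label{eq:G}
\end{equation}
so that in this case the memory has no effect on the efficiency.

\section{Limit cycle at finite operation speed}

A stroke with an arbitrary time dependence $\omega(t)$ acts as $V\to SVS^T$, with $S$ real and $\det S=1$. By the singular value decomposition, $S$ is a squeezing $Z(r)={\rm diag}(e^{r},e^{-r})$ preceded and followed by rotations. The sign of $r$ can be reversed by rotations through $\pm\pi/2$. Rotations do not change the energy, and they can be absorbed in the angles $\theta_h,\theta_c$ of Eq.~(\ref{eq:isochore}). Without loss of generality, therefore, the compression is $Z(r_1)$ and the expansion is $Z(-r_2)$, with $r_1,r_2\ge0$. We write $\sigma_{1,2}=\sinh r_{1,2}$.

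The angles matter only modulo $\pi$. Any value can be set by adjusting $t_i$ at fixed $\gamma_it_i$, or by waiting less than half an oscillation period with the reservoir disconnected. We thus treat $\theta_h,\theta_c,\mu_h,\mu_c$ as independent controls.

Going once around the cycle, we obtain the periodicity condition
\begin{gather}
V_B=\mu\,MV_BM^T+\Omega,\qquad M=Z(r_1)\,O(\theta_c)\,Z(-r_2)\,O(\theta_h),\label{eq:periodic}\\
\Omega=\mu_c(1-\mu_h)\,\nu_h\,MM^T+(1-\mu_c)\,\nu_c\,Z(r_1)^2.\nonumber
\end{gather}
Any positive solution is bounded below by the partial sums of the series
\begin{equation}
V_B=\sum_{k=0}^{\infty}\mu^kM^k\,\Omega\,(M^T)^k.
\label{eq:series}
\end{equation}
Since $\Omega$ is positive definite, such a solution can exist only if $\mu^{k/2}M^k\to0$. Conversely, under this condition the series converges, is the only solution, and attracts every initial $V$. The eigenvalues of $M$ are $\chi\pm\sqrt{\chi^2-1}$, where $\chi=\frac12{\rm tr}\,M$. A limit cycle therefore exists if and only if (cf.\ \cite{Insinga2018})
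\begin{equation}
|j|<1,\qquad j=\frac{2\sqrt{\mu}}{1+\mu}\,\chi .
\label{eq:j}
\end{equation}
Only such cycles are considered below. Multiplying the four matrices in $M$ gives
\begin{equation}
\chi=\cosh r_1\cosh r_2\cos(\theta_h+\theta_c)-\sigma_1\sigma_2\cos(\theta_h-\theta_c).
\label{eq:chi}
\end{equation}

To evaluate the trace of (\ref{eq:series}), it is convenient to use Bogoliubov coefficients. A real matrix $A$ acts as $x+iy\mapsto\alpha(A)(x+iy)+\beta(A)(x-iy)$. The pair $(\alpha,\beta)$ equals $(\cosh r,\sinh r)$ for $Z(r)$ and $(e^{i\theta},0)$ for $O(\theta)$. The coefficient $\beta$ is linear in $A$, and $\beta(AA')=\alpha(A)\beta(A')+\beta(A)\alpha(A')^*$. If $\det A=1$, then
\[
\tfrac12{\rm tr}\,AA^T=1+2|\beta(A)|^2,\qquad \beta(A^{-1})=-\beta(A).
\]

Since $M^2=2\chi M-\mathbf 1$, the numbers $\beta_k=\beta(M^kA)$ obey $\beta_{k+1}=2\chi\beta_k-\beta_{k-1}$. Put $c_k={\rm Re}\,\beta_k\beta_{k-1}^*$. The recurrence implies that $c_{k+1}+c_k=2\chi|\beta_k|^2$, and that $I=|\beta_k|^2+|\beta_{k-1}|^2-2\chi c_k$ does not depend on $k$. For the sums $\Sigma=\sum_{k\ge0}\mu^k|\beta_k|^2$ and $C=\sum_{k\ge0}\mu^kc_k$ these relations give
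\[
(1+\mu)\,C=2\chi\mu\,\Sigma+c_0,\qquad
(1+\mu)\,\Sigma+|\beta_{-1}|^2-2\chi C=\frac{I}{1-\mu}.
\]
Eliminating $C$, we find
\begin{equation}
(1-\mu)\,\Sigma=\frac{|\beta_0|^2+\mu|\beta_{-1}|^2-2\sqrt{\mu}\,j\,c_0}{\Delta},\qquad \Delta=(1+\mu)(1-j^2).
\label{eq:sum}
\end{equation}

Two sequences occur in (\ref{eq:series}). For $A=Z(r_1)$ we have $\beta_0=\sigma_1$ and $\beta_{-1}=\sigma_2e^{i(\theta_c-\theta_h)}$. For $A=M$ we have $\beta_{-1}=0$ and
\[
\beta_0=e^{-i\theta_h}\left(\sigma_1\cosh r_2\,e^{-i\theta_c}-\sigma_2\cosh r_1\,e^{i\theta_c}\right).
\]
This determines ${\rm tr}\,V_B$. The trace of $V_D$ follows on exchanging $h\leftrightarrow c$ and $1\leftrightarrow2$. Substituting both in (\ref{eq:J-def}), we obtain
\begin{align}
J_h&=G\left[\nu_h-\nu_c-2\nu_cX_1-2\xi\,\nu_hY(\theta_c)\right],\nonumber\\
J_c&=G\left[\nu_c-\nu_h-2\nu_hX_2-2\xi^{-1}\nu_cY(\theta_h)\right],
\label{eq:J}
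\end{align}
where
\begin{align}
X_{1(2)}&=\frac{\sigma_{1(2)}^2+\mu\,\sigma_{2(1)}^2-2\sqrt{\mu}\,j\,\sigma_1\sigma_2\cos(\theta_h-\theta_c)}{\Delta},\label{eq:X}\\
Y(\theta)&=\sqrt{\mu}\;\frac{\sinh^2(r_1-r_2)+\sinh2r_1\sinh2r_2\,\sin^2\theta}{\Delta},\label{eq:Y}\\
\xi&=\sqrt{\frac{\mu_c}{\mu_h}}\;\frac{1-\mu_h}{1-\mu_c}=\frac{\sinh(\gamma_ht_h/2)}{\sinh(\gamma_ct_c/2)}.\label{eq:xi}
\end{align}
The parameter $\xi$ describes how the thermal contact is shared between the reservoirs. At fixed $\mu$ it can take any positive value.

As a check, for $r_1=r_2=0$ Eq.~(\ref{eq:J}) reduces to (\ref{eq:G}). For $\mu_h,\mu_c\to0$ we have $X_{1,2}\to\sigma_{1,2}^2$ and $\xi^{\pm1}Y\to0$, which reproduces (\ref{eq:eta-th}).

The numerator of $X_1$ is at least $(1-j^2)\sigma_1^2+(\sqrt{\mu}\,\sigma_2-|j|\sigma_1)^2$, and similarly for $X_2$. Hence
\begin{equation}
X_{1,2}\ge\frac{\sigma_{1,2}^2}{1+\mu},\qquad Y\ge0.
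\label{eq:half}
\end{equation}
It follows that $J_h+J_c\le0$, so that $\eta\le\eta_O$ for any memory. Also, $J_h>0$ requires $\nu_h>\nu_c$, and $J_c>0$ requires $\nu_c>\nu_h$. Finally, the loss terms in the brackets of (\ref{eq:J}) never fall below one half of their values at complete equilibration.

\section{Minimal loss at given squeezing}

The work, the efficiency and the cooling efficiency can be treated together. Take arbitrary weights $w_h,w_c>0$ and define the loss $F$ by
\begin{equation}
w_hJ_h+w_cJ_c=G\left[(w_h-w_c)(\nu_h-\nu_c)-2F\right].
\label{eq:F-def}
\end{equation}
With $a=\sqrt{w_h\nu_c}$ and $b=\sqrt{w_c\nu_h}$, Eq.~(\ref{eq:J}) gives
\begin{equation}
F=a^2X_1+b^2X_2+\xi\,w_h\nu_hY(\theta_c)+\xi^{-1}w_c\nu_cY(\theta_h).
\label{eq:F}
\end{equation}
We minimize $F$ over $\theta_h$, $\theta_c$ and $\xi$ at fixed $r_1$, $r_2$ and $\mu$. We first do this for equal angles, and then prove that unequal angles cannot do better.

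Let $\theta_h=\theta_c=\theta$. Then $\chi=\cosh r_1\cosh r_2\cos2\theta-\sigma_1\sigma_2$, and (\ref{eq:Y}) becomes
\[
Y=\frac{\sqrt{\mu}\,(\sigma_1^2+\sigma_2^2)-(1+\mu)\,j\,\sigma_1\sigma_2}{\Delta}.
\]
The last two terms of (\ref{eq:F}) add up to at least $2abY$, with equality at
\begin{equation}
\xi=\xi_0\equiv\sqrt{\frac{w_c\nu_c}{w_h\nu_h}}.
\label{eq:xi0}
\end{equation}
Collecting the terms of $a^2X_1+b^2X_2+2abY$, we find
\begin{gather}
F\ge f(j)\equiv\frac{u^2+v^2-2juv}{1-j^2}=v^2+\frac{(u-jv)^2}{1-j^2}=u^2+\frac{(v-ju)^2}{1-j^2},\label{eq:f}\\
u=\sigma_1\,\frac{a+\sqrt{\mu}\,b}{\sqrt{1+\mu}},\qquad v=\sigma_2\,\frac{b+\sqrt{\mu}\,a}{\sqrt{1+\mu}},\label{eq:uv}
\end{gather}
again with equality at $\xi=\xi_0$. As $\theta$ varies, $j$ takes every value from zero up to
\begin{equation}
j_0=\frac{2\sqrt{\mu}}{1+\mu}\cosh(r_1-r_2),
\label{eq:j0}
\end{equation}
which corresponds to $\theta=0$.

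Let ${\cal C}$ be the open region of the quadrant $r_1,r_2\ge0$ in which both $u>j_0v$ and $v>j_0u$. In this region $j_0<1$. Define
\begin{equation}
\Phi(r_1,r_2)=
\begin{cases}
\dfrac{u^2+v^2-2j_0uv}{1-j_0^2}, & (r_1,r_2)\in{\cal C},\\[2ex]
\max(u^2,v^2), & \text{otherwise}.
\end{cases}
\label{eq:Phi}
\end{equation}
The value $F=\Phi$ is reached with $\xi=\xi_0$ and equal angles. In ${\cal C}$ one takes $\theta=0$. Outside ${\cal C}$ one takes $j=\min(u,v)/\max(u,v)$, which does not exceed $j_0$ there. The only exception is $u=v$ outside ${\cal C}$. In that case either $u=v=0$ and $F=0$, or $j_0\ge1$ and $f(j)=2u^2/(1+j)$ approaches $\Phi$ as $j\to1$. Note also that, by (\ref{eq:f}),
\begin{equation}
f(j_0)\ge\Phi\qquad\text{whenever } j_0<1.
\label{eq:f-Phi}
\end{equation}

Next we show that $\Phi$ is a nondecreasing function of each of $r_1$ and $r_2$. From (\ref{eq:f}),
\[
\frac{\partial f}{\partial u}=\frac{2(u-jv)}{1-j^2},\qquad
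\frac{\partial f}{\partial j}=-\frac{2(u-jv)(v-ju)}{(1-j^2)^2}.
\]
Inside ${\cal C}$, therefore,
\begin{equation}
\frac{\partial\Phi}{\partial r_1}=\frac{2(u-j_0v)}{1-j_0^2}\left[u\coth r_1-\tanh(r_1-r_2)\,\frac{j_0(v-j_0u)}{1-j_0^2}\right].
\label{eq:dPhi}
\end{equation}
The definition of ${\cal C}$ gives $0<j_0(v-j_0u)<(1-j_0^2)\,u$. The bracket thus exceeds $u(\coth r_1-1)>0$, and $\Phi$ increases with $r_1$ in ${\cal C}$.

If $u\le v$ in ${\cal C}$, then $0<u-j_0v\le(1-j_0)v$, and (\ref{eq:f}) gives $\Phi-v^2\le v\,(u-j_0v)$. Together with the case $v\le u$, this yields
\[
0\le\Phi-\max(u^2,v^2)\le\max(u,v)\,\min(u-j_0v,\;v-j_0u).
\]
The right-hand side vanishes on the boundary of ${\cal C}$, so $\Phi$ is continuous. On a line $r_2={\rm const}$ it increases on each interval lying in ${\cal C}$, and elsewhere it coincides with the nondecreasing function $\max(u^2,v^2)$. It is therefore nondecreasing on the whole line. The same holds for $r_2$ by symmetry.

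Now consider a limit cycle with arbitrary angles. We will replace it by a cycle with $\theta_h=\theta_c=0$ which exchanges the same amounts of heat, but whose strokes squeeze at least as much.

The strokes conserve $\det V$. We can thus write the eigenvalues of $V_A$ and $V_B$ as $n\,e^{\pm2\rho_A}$ and $n\,e^{\pm2\rho_B}$, and those of $V_C$ and $V_D$ as $n'e^{\pm2\rho_C}$ and $n'e^{\pm2\rho_D}$, with all $\rho\ge0$. The relation $V_B=Z(r_1)V_AZ(r_1)$ means that $U=V_B^{-1/2}Z(r_1)V_A^{1/2}$ is orthogonal. Taking the operator norm of $Z(r_1)=V_B^{1/2}UV_A^{-1/2}$, and doing the same for the expansion, we get
\begin{equation}
r_1\le r_1'\equiv\rho_A+\rho_B,\qquad r_2\le r_2'\equiv\rho_C+\rho_D.
\label{eq:triangle}
\end{equation}
Introduce the diagonal matrices
\begin{equation}
V_A'=n\,Z(-2\rho_A),\quad V_B'=n\,Z(2\rho_B),\quad V_C'=n'Z(2\rho_C),\quad V_D'=n'Z(-2\rho_D).
\label{eq:aligned}
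\end{equation}
The stroke $Z(r_1')$ takes $V_A'$ to $V_B'$, and the stroke $Z(-r_2')$ takes $V_C'$ to $V_D'$. Whatever its angle, an isochore (\ref{eq:isochore}) applies the same increasing function to both eigenvalues. The isochores with the original $\mu_h,\mu_c$ and with zero angles therefore take $V_B'$ to $V_C'$ and $V_D'$ to $V_A'$.

Thus (\ref{eq:aligned}) is a positive periodic solution for the strokes $r_1',r_2'$ and $\theta_h=\theta_c=0$. By (\ref{eq:j}), its value of $j_0$ is less than one. It has the same traces as the original cycle, hence the same $J_h$, $J_c$ and $F$. Applying (\ref{eq:f}) and (\ref{eq:f-Phi}) to it, and then using (\ref{eq:triangle}) and the monotonicity of $\Phi$, we obtain
\[
F\ge\Phi(r_1',r_2')\ge\Phi(r_1,r_2).
\]

We have proved our main result. \emph{For all $r_1,r_2\ge0$, all $0<\mu<1$, all temperatures and all $w_h,w_c>0$,}
\begin{equation}
\sup_{\theta_h,\,\theta_c,\,\xi}\;\frac{w_hJ_h+w_cJ_c}{G}=(w_h-w_c)(\nu_h-\nu_c)-2\Phi,
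\label{eq:main}
\end{equation}
\emph{where the supremum is taken over all limit cycles with these strokes and this memory, and $\Phi$ is given by Eqs.~(\ref{eq:uv})--(\ref{eq:Phi}).}

To extract the efficiency, take any $K>1$. Since $J_h+J_c\le0$, the inequality $KJ_h+J_c>0$ holds exactly when $J_h>0$ and $\eta>1-zK$. Likewise, $J_h+KJ_c>0$ holds exactly when $J_c>0$ and $\zeta>z/(K-z)$. Equation (\ref{eq:main}) then gives necessary and sufficient conditions:
\begin{align}
\eta>1-zK\ \text{is attainable}\quad&\Longleftrightarrow\quad (K-1)(\nu_h-\nu_c)>2\Phi\big|_{a^2=K\nu_c,\;b^2=\nu_h},\label{eq:crit-eta}\\
\zeta>\frac{z}{K-z}\ \text{is attainable}\quad&\Longleftrightarrow\quad (K-1)(\nu_c-\nu_h)>2\Phi\big|_{a^2=\nu_c,\;b^2=K\nu_h}.\label{eq:crit-zeta}
\end{align}

One might hope to gain by making one stroke squeeze more, so that it better cancels the other. The monotonicity of $\Phi$ rules this out once the isochores are optimized. The strokes of least squeezing in a given time, known from optimal control theory \cite{Salamon2009,Stefanatos2016}, therefore remain the most efficient ones in the presence of memory.

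\section{Equal strokes and sudden switching}

If the expansion is the time reverse of the compression, then $r_1=r_2=r$ and $\sigma_1=\sigma_2=\sigma$. In this case $j_0=2\sqrt{\mu}/(1+\mu)$ and
\[
u-j_0v=\frac{\sigma\,(1-\mu)(a-\sqrt{\mu}\,b)}{(1+\mu)^{3/2}},
\]
while $v-j_0u$ is obtained by exchanging $a$ and $b$. The function $\Phi$ is now symmetric in $a$ and $b$. For $a\le b$ it is
\begin{equation}
\Phi=\sigma^2\times
\begin{cases}
a^2+b^2, & \sqrt{\mu}\le a/b,\\
(b+\sqrt{\mu}\,a)^2/(1+\mu), & \sqrt{\mu}>a/b.
\end{cases}
\label{eq:Phi-equal}
\end{equation}
The first line is the loss at complete equilibration. Memory is thus useless up to a sharp threshold. Above the threshold $\Phi$ decreases with $\mu$, and it tends to $\sigma^2(a+b)^2/2$ as $\mu\to1$.

According to (\ref{eq:crit-eta}), an efficiency above $1-zK$ is attainable for some $\mu$ if and only if
\[
(K-1)(\nu_h-\nu_c)>\sigma^2\left(\sqrt{K\nu_c}+\sqrt{\nu_h}\right)^2.
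\]
This requires $\varepsilon\equiv\sqrt{\nu_c/\nu_h}<1$. The left-hand side equals $(\sqrt{K\nu_h}+\sqrt{\nu_c})^2-(\sqrt{K\nu_c}+\sqrt{\nu_h})^2$, so the condition reduces to $\sqrt{K}+\varepsilon>(\varepsilon\sqrt{K}+1)\cosh r$. It has solutions exactly when $\varepsilon\cosh r<1$. The best efficiency over all contact times and angles is then
\begin{equation}
\sup\eta=1-zK_*(\varepsilon),\qquad K_*(\varepsilon)=\left(\frac{\cosh r-\varepsilon}{1-\varepsilon\cosh r}\right)^{2}.
\label{eq:eta-best}
\end{equation}
In the same way, (\ref{eq:crit-zeta}) shows that cooling is possible exactly when $\varepsilon>\cosh r$, and then
\begin{equation}
\sup\zeta=\frac{z}{K_*(1/\varepsilon)-z}.
\label{eq:zeta-best}
\end{equation}
By the monotonicity of $\Phi$, both expressions are also upper bounds for every cycle with $r_1,r_2\ge r$.

For small squeezing, $s=e^{2r}\approx1$, Eqs.~(\ref{eq:eta-best}) and (\ref{eq:eta-th}) give
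\begin{equation}
\eta_O-\sup\eta\approx\frac{z}{4}\,\frac{1+\varepsilon}{1-\varepsilon}\,(s-1)^2,\qquad
\eta_O-\eta_{\rm th}\approx\frac{z}{2}\,\frac{1+\varepsilon^2}{1-\varepsilon^2}\,(s-1)^2.
\label{eq:small}
\end{equation}
The first expression fixes the smallest possible coefficient in the quadratic law of Ref.~\cite{Zagoskin2012}. For $\varepsilon\to0$ it is half of the second.

The work per cycle vanishes as $\mu\to1$, but so does the contact time. We have
\[
\frac1G=\frac12\coth\frac{\gamma_ht_h}{2}+\frac12\coth\frac{\gamma_ct_c}{2}>\frac{1}{\gamma_ht_h}+\frac{1}{\gamma_ct_c},
\]
and the Cauchy--Schwarz inequality gives $G/(t_h+t_c)<\Gamma\equiv(\gamma_h^{-1/2}+\gamma_c^{-1/2})^{-2}$. Setting $w_i=\omega_i$ in (\ref{eq:main}), we find that the power of any engine with $r_1,r_2\ge r$ satisfies
\begin{equation}
P<\Gamma\left[(\omega_h-\omega_c)(\nu_h-\nu_c)-\sigma^2\left(\sqrt{\omega_h\nu_c}+\sqrt{\omega_c\nu_h}\right)^2\right].
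\label{eq:power}
\end{equation}
For $\mu\to1$ at fixed $\xi$, the ratio $G/(t_h+t_c)$ has the nonzero limit $[(1+\xi)/\gamma_h+(1+\xi^{-1})/\gamma_c]^{-1}$. This equals $\Gamma$ at $\xi^2=\gamma_h/\gamma_c$. For weak damping the times $t_i\ll1/\gamma_i$ can still be long compared with the strokes and the oscillation periods. In that limit, by (\ref{eq:xi0}), the bound (\ref{eq:power}) is asymptotically reached when $\gamma_h/\gamma_c=\omega_c\nu_c/(\omega_h\nu_h)$.

As the most important example, let us take sudden switches of the frequency. Then $s=1/z$ and $\cosh r=(1+z)/(2\sqrt{z})$. We fix the temperatures, put
\[
q=\left(T_c/T_h\right)^{1/4}<1,\qquad \tau=q^2,
\]
and optimize over the frequencies as well.

In an engine $\varepsilon<1$, that is, $\omega_h/T_h<\omega_c/T_c$. Since $(\tanh x)/x$ is decreasing,
\begin{equation}
\varepsilon^2=\frac{\tanh(\omega_h/2T_h)}{\tanh(\omega_c/2T_c)}>\frac{\tau^2}{z}.
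\label{eq:eps}
\end{equation}
Equality is approached for $\omega_i\ll T_i$. Because $K_*$ increases with its argument, the best efficiency at given $z$ is $1-zK_*(\tau/\sqrt{z})=1-g^2$, where
\begin{equation}
g=\frac{z\,(1+z-2\tau)}{p}=\frac{1}{(2-\tau)^2}\left[\tau+2(1-\tau)^2+p+\frac{2\tau(1-\tau)^2}{p}\right],\qquad p=(2-\tau)z-\tau.
\label{eq:g}
\end{equation}
The conditions $\varepsilon\cosh r<1$ and $z<1$ become $0<p<2(1-\tau)$. The minimum of $g$ lies inside this interval, at $p=\sqrt{2\tau}\,(1-\tau)$. There $\sqrt{g}=[q+\sqrt2(1-q^2)]/(2-q^2)$. Cancelling the common factor $\sqrt2-q$, we obtain
\begin{equation}
\sup\eta=1-\left(\frac{1+\sqrt2\,q}{\sqrt2+q}\right)^{4}.
\label{eq:eta-sudden}
\end{equation}
This tends to $3/4$ as $T_c/T_h\to0$.

In a refrigerator $\varepsilon>1$, and the inequality (\ref{eq:eps}) is reversed. The best case is again $\omega_i\ll T_i$, where $K_*(\sqrt{z}/\tau)/z=1/g^2$ with the same function $g$. The cooling condition $\varepsilon>\cosh r$ becomes $1+z<2\tau$, which can be met if and only if $T_c>T_h/4$. The allowed range is $-\tau<p<-2(1-\tau)^2$. In it, $g$ is positive and has its maximum at $p=-\sqrt{2\tau}\,(1-\tau)$, where $\sqrt{g}=[q-\sqrt2(1-q^2)]/(2-q^2)$. Cancelling $\sqrt2+q$, we obtain
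\begin{equation}
\sup\zeta=\left[\left(\frac{\sqrt2-q}{\sqrt2\,q-1}\right)^{4}-1\right]^{-1},\qquad T_c>\frac{T_h}{4}.
\label{eq:zeta-sudden}
\end{equation}

In the same notation, the bounds of Ref.~\cite{Singh2020} for complete equilibration read
\begin{equation}
\eta_{\rm th}\le1-\left(\frac{1+\sqrt2\,q^2}{\sqrt2+q^2}\right)^{2},\qquad
\zeta_{\rm th}\le\left[\left(\frac{\sqrt2-q^2}{\sqrt2\,q^2-1}\right)^{2}-1\right]^{-1},
\label{eq:old}
\end{equation}
the second with $T_c>T_h/2$. At $T_h=100\,T_c$, for instance, the limit on the efficiency rises from $0.43$ to $0.51$.

The value $3/4$ cannot be exceeded by improving the compression alone. Indeed, for any $r_1$, Eqs.~(\ref{eq:J}) and (\ref{eq:half}) give $-J_c/J_h\ge1+\sigma_2^2$ whenever $J_h>0$. Thus
\begin{equation}
\eta\le1-z\cosh^2r_2,
\label{eq:r2}
\end{equation}
which replaces the bound of Ref.~\cite{Jaramillo2016} when the cycle has memory. For a sudden expansion the right-hand side is $1-(1+z)^2/4$.

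A moderate memory is enough to pass $1/2$. Take sudden strokes with $z=1/9$, and let $\mu_h=15/16$, $\mu_c=4/15$ and $\theta_h=\theta_c=\theta$ with $\sin^2\theta=9/200$. Then $\mu=1/4$, $\xi=1/22$, $j=3/5$, $X_1=X_2=13/9$ and $Y=5/9$. Equation (\ref{eq:J}) gives
\[
\frac{J_h}{G}=\frac{94}{99}\,\nu_h-\frac{35}{9}\,\nu_c,\qquad
-\frac{J_c}{G}=\frac{35}{9}\,\nu_h+\frac{211}{9}\,\nu_c .
\]
For $\nu_h=1000\,\nu_c$ this yields $\eta\approx0.540$, whereas the same strokes with complete equilibration have $\eta_{\rm th}\approx0.492$.

\section{Conclusions}

We have determined how much inefficiency a given squeezing must cause in the harmonic Otto cycle, without assuming either small squeezing or complete thermalization. The exact minimum of the loss, Eq.~(\ref{eq:Phi}), holds for arbitrary strokes and arbitrary memory, and the optimal isochores are given explicitly. For equal strokes, memory helps only above a threshold, and the overall optimum is approached with short, correctly timed contacts. For unequal strokes the best memory is found by minimizing the explicit function (\ref{eq:Phi}) over the single variable $\mu$; we have not reduced this last step to a closed form. The familiar limits $1/2$ and $T_h/2$ of the suddenly switched machine turn out to be consequences of complete thermalization. The limits set by the squeezing itself are $3/4$ and $T_h/4$.

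These statements are exact for the damping law (\ref{eq:isochore}), with one hot and one cold contact per period and no work spent on switching the couplings. Reservoirs which damp the two quadratures differently can behave otherwise \cite{Lee2020}. Reaching the optimum requires only control over the duration and timing of the thermal contacts, so the effect could be sought in tunable Josephson circuits of the kind proposed in Ref.~\cite{Zagoskin2012}.

\end{document}
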